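\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem*{problemA}{Problem~A}
\newtheorem*{problemB}{Problem~B}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathfrak B}
\newcommand{\R}{\mathsf R}
\newcommand{\bT}{\mathbf T}
\newcommand{\KK}{\mathsf{KK}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\Ind}{\mathsf{Ind}}
\DeclareMathOperator{\Res}{\mathsf{Res}}
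\DeclareMathOperator{\Cone}{\mathsf{Cone}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Ad}{\mathsf{Ad}}

\begin{document}

\title[The lifting problem and the Klein four-group]{The lifting problem for Kirchberg algebras and the Klein four-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when an action of a finite group on the $K$-theory of a Kirchberg algebra is induced by an action on the algebra. Katsura proved that, in the presence of the universal coefficient theorem, this always happens if the Sylow subgroups are cyclic. We solve the problem affirmatively for the smallest group outside this class, the Klein four-group, and more generally for every finite group whose Sylow subgroups are cyclic or Klein four-groups. The $K$-groups are arbitrary and the class of the unit may be prescribed. The proof has two parts: (i) every countable module over such a group has a presentation of length one by sums of copies of a single lattice, and (ii) this lattice is the $K$-theory of an algebra, built from the Pauli matrices, to which all of its endomorphisms lift in equivariant Kasparov theory.
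\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction and the Main Results}

Once a class of objects has been classified by an invariant, one wants to know how much of the symmetry of the invariant is carried by the objects themselves. In topology this is Steenrod's problem, which asks whether a module over a finite group is the homology of a Moore space with a group action. In operator algebras it goes back to a question of Blackadar on automorphisms of finite order of AF algebras \cite[10.11.3]{Bl}; see the discussion around Problem~LII in \cite{STW} for a recent account.

The setting in which the question is purely about modules is that of \emph{Kirchberg algebras}, i.e.\ separable, nuclear, simple and purely infinite $C^*$-algebras. Those satisfying the universal coefficient theorem (UCT) are classified by $K$-theory, and every automorphism of the invariant comes from an automorphism of the algebra \cite{Ph,Ro}. For such an algebra $A$ we write $\Aut K_*(A)$ for the group of pairs of automorphisms of $K_0(A)$ and $K_1(A)$, which are required to fix $[1_A]$ when $A$ is unital. The lifting problem reads as follows.

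\begin{problemA}
Let $G$ be a finite group and $A$ a Kirchberg algebra satisfying the UCT. Is every homomorphism $G\to\Aut K_*(A)$ induced by an action of $G$ on $A$?
\end{problemA}

Benson, Kumjian and Phillips \cite{BKP} gave a positive answer for $G=\Z/2$ when $[1_A]=0$, and Spielberg \cite{Sp} for all groups of prime order. Katsura \cite{Ka1} extended this to all groups with cyclic Sylow subgroups. For general $G$ there are positive results under cohomological triviality or divisibility assumptions on the $K$-groups, due to Izumi \cite{Iz} and to Barlak and Szab\'o \cite{BS}. As far as we know, no positive answer for arbitrary $K$-groups has been available for any group with a non-cyclic Sylow subgroup. The first such group is the Klein four-group $\Z/2\times\Z/2$. Here topology points in the negative direction, since Steenrod's problem has counterexamples for this group \cite{Ca,BH}.

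Our first main result, proved in Section~\ref{sec:lifting}, shows that the answer for Kirchberg algebras is nevertheless positive.

\begin{thmA}
Let $G$ be a finite group in which every Sylow subgroup is cyclic or a Klein four-group, and let $A$ be a Kirchberg algebra satisfying the UCT. Then every homomorphism $G\to\Aut K_*(A)$ is induced by a pointwise outer action of $G$ on $A$. The action can be chosen so that every $G$-invariant element of $K_0(A)$ is the class of a $G$-invariant projection of $A$.
\end{thmA}

Besides the Klein four-group, the theorem applies to the alternating groups $A_4$ and $A_5$ and to infinitely many simple groups, see Example~\ref{ex:groups}.

Katsura's method is to present a module as the cokernel of an injective map of permutation modules. It cannot reach further, because he also proved that such presentations exist for all modules only if the Sylow subgroups are cyclic \cite{Ka2}. We keep the idea of a presentation of length one, but allow other building blocks. By a \emph{lattice} we mean a module that is free of finite rank over $\Z$, and $T^{(\N)}$ denotes a countable direct sum of copies of $T$.

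\begin{problemB}
Is there a $\Z G$-lattice $T$ that is large enough to give presentations of length one of all countable modules, and yet small enough to be realized by a $G$-$C^*$-algebra to which all of its endomorphisms lift?
\end{problemB}

The second main result answers this for the groups above. Its two parts are Theorems~\ref{thm:presentation} and~\ref{thm:realization}.

\begin{thmB}
Let $G$ be as in Theorem~A. There is a $\Z G$-lattice $T$ with the following properties.
\begin{itemize}
\item[(i)] Every countable $\Z G$-module $M$ fits into an exact sequence
\[
0\to T^{(\N)}\to T^{(\N)}\to M\to 0
\]
in which the map onto $M$ is surjective on $G$-invariants.
\item[(ii)] There is a $G$-$C^*$-algebra $\bT$ in the equivariant bootstrap class with $K_0(\bT)=T$ and $K_1(\bT)=0$ such that the natural maps
\[
\KK^G(\bT,\bT)\to\End_{\Z G}(T)\quad\text{and}\quad \KK^G(\C,\bT)\to T^G
\]
are surjective.
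\end{itemize}
\end{thmB}

For the Klein four-group, $T$ is a sum of seventeen lattices of rank at most four. Part~(ii) is where noncommutativity is used. The group acts on $M_2=M_2(\C)$ through the Pauli matrices, and the three transitive permutation algebras of dimension two sit in $M_2$ as unital subalgebras.

The paper is organized as follows. In Section~\ref{sec:prelim} we recall what we need from equivariant Kasparov theory and introduce full pairs, which record when homomorphisms lift. Section~\ref{sec:lattices} concerns the seventeen lattices: we list generators for the maps between them and construct $2$-adic resolutions of length one. In Section~\ref{sec:presentations} a global dimension argument turns these into presentations of countable modules over $G$. The algebra $\bT$ is constructed in Section~\ref{sec:pauli}. The final Section~\ref{sec:lifting} contains the proof of Theorem~A and examples.

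\section{Equivariant Preliminaries}\label{sec:prelim}

In this section we fix notation and establish the formal properties of liftings. All groups are finite and all $C^*$-algebras are separable.

\subsection{The Equivariant Kasparov Category}

The category $\KK^G$ of $G$-$C^*$-algebras is triangulated and has countable coproducts, given by $c_0$-direct sums \cite{MN}. The functors $K_0$ and $K_1$ take values in countable $\Z G$-modules. They preserve countable sums and send triangles to six-term exact sequences. For an equivariant $*$-homomorphism $A\to B$ we write $\Cone(A\to B)$ for the suspension of its mapping cone. There is an exact triangle
\[
A\to B\to\Cone(A\to B)\to A[1],
\]
which is natural for commutative squares of $*$-homomorphisms.

The \textbf{equivariant bootstrap class} $\B^G$ is the localizing subcategory of $\KK^G$ generated by the finite-dimensional $G$-$C^*$-algebras. These classes are preserved by restriction, induction and tensor products with finite-dimensional algebras. Every object of $\B^G$ is $\KK^G$-equivalent to an action on a type~I algebra \cite[Section~3]{DEM}, and hence satisfies the UCT. We also use the following result of Meyer.

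\begin{thm}[{\cite[Theorem~2.1]{Me}}]\label{thm:meyer}
Every action of $G$ on a separable nuclear $C^*$-algebra is $\KK^G$-equivalent to a pointwise outer action on a stable Kirchberg algebra.
\end{thm}

Let $H\le G$. The functor $\Ind_H^G$ is both a left and a right adjoint of $\Res_H^G$, see \cite{MN,De}. Explicitly, an $H$-algebra $Y$ is a direct summand of $\Res\Ind Y$, and composing with its inclusion and its projection gives isomorphisms
\begin{equation}\label{eq:frobenius}
\begin{split}
\KK^G(\Ind Y,X)&\xrightarrow{\simeq}\KK^H(Y,\Res X),\\
\KK^G(X,\Ind Y)&\xrightarrow{\simeq}\KK^H(\Res X,Y).
\end{split}
\end{equation}
We have $K_0(\Ind Y)=\Ind K_0(Y)$, and the same formulas give Frobenius reciprocity for modules. Thus \eqref{eq:frobenius} is compatible with $K_0$. For subgroups $S,S'\le G$ and an $S'$-algebra $Y$, decomposing $G$ into double cosets gives the Mackey formula
\begin{equation}\label{eq:mackey}
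\Res^G_S\Ind_{S'}^G Y\cong\bigoplus_{g\in S\backslash G/S'}\Ind_{S\cap gS'g^{-1}}^S\Res({}^gY).
\end{equation}
The same formula holds for modules.

\subsection{Full Pairs}

\begin{defn}
Let $X,Y\in\B^G$. A $\Z G$-linear map $K_0(X)\to K_0(Y)$ \textbf{lifts} if it is induced by an element of $\KK^G(X,Y)$. The pair $(X,Y)$ is \textbf{full} if every such map lifts.
\end{defn}

Sums and composites of maps that lift again lift.

\begin{lem}\label{lem:full}
The following statements hold.
\begin{itemize}
\item[(i)] For the trivial group, every pair is full.
\item[(ii)] Fullness passes to finite direct sums and to direct summands in each variable.
\item[(iii)] If $(Y,\Res X)$ is full, then so is $(\Ind Y,X)$. If $(\Res X,Y)$ is full, then so is $(X,\Ind Y)$.
\item[(iv)] For finite $G$-sets $\Omega$ and $\Omega'$, the pair $(C(\Omega),C(\Omega'))$ is full.
\end{itemize}
\end{lem}
\begin{proof}
Statement (i) is part of the UCT, (ii) is clear, and (iii) follows from \eqref{eq:frobenius}. Since $C(G/H)=\Ind_H^G\C$, statements (ii) and (iii) reduce (iv) to the pair $(\C,\C)$ over a subgroup. For that pair every map is a multiple of the identity.
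\end{proof}

Let $H$ have order two and put $\Sigma_H=\Cone(\C\to C(H))$, using the unital inclusion. Then $K_1(\Sigma_H)=0$, and $K_0(\Sigma_H)$ is the sign module $\Z^-$. After forgetting the action, $\Sigma_H$ is equivalent to $\C$.

\begin{defn}
An object of $\B^H$ is \textbf{split} if it is a direct summand in $\KK^H$ of a finite direct sum of copies of $\C$, $\Sigma_H$ and $C(H)$.
\end{defn}

\begin{lem}\label{lem:split}
Any two split objects form a full pair.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:full}(ii) it is enough to treat the three listed objects. Pairs involving $C(H)=\Ind_1^H\C$ are full by Lemma~\ref{lem:full}(i) and (iii). There are no non-zero maps between $\Z$ and $\Z^-$, and the endomorphisms of either module are multiples of the identity.
\end{proof}

\section{Lattices over the Klein Four-Group}\label{sec:lattices}

In this section we introduce the building blocks of $T$ and prove their two algebraic properties. Throughout, $V=\{1,a_1,a_2,a_3\}$ is the Klein four-group and $H_i=\langle a_i\rangle$. We write $\chi_i$ for the character with kernel $H_i$ and $\chi_0$ for the trivial character.

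\subsection{The Standard Lattices}

Let $V$ act on $\Z^4=\bigoplus_{i=0}^3\Z e_i$ through $\chi_i$ on the $i$th coordinate. We embed $\Z V$ in the product ring $\Z^4$ by $g\mapsto(\chi_i(g))_i$. Define
\begin{align*}
Z_i&=\Z e_i &&(0\le i\le3),\\
E_S&=\Big\{x\in\textstyle\bigoplus_{i\in S}\Z e_i \ \Big|\ \sum_i x_i\text{ is even}\Big\} &&(S\subseteq\{0,1,2,3\},\ |S|\ge2),\\
\Lambda&=\{x\in\Z^4\mid x_0\equiv x_1\equiv x_2\equiv x_3\bmod 2\}.
\end{align*}
We abbreviate $E_{\{i,j\}}$ to $E_{ij}$.

\begin{defn}
The \textbf{standard lattices} are $\Z V$, $\Lambda$, the four lattices $Z_i$ and the eleven lattices $E_S$.
\end{defn}

The character table of $V$ has determinant $\pm16$, while $\Lambda$ has index $8$ in $\Z^4$. Comparing indices gives
\begin{equation}\label{eq:groupring}
\Z V=\Big\{x\in\Lambda\ \Big|\ \textstyle\sum_i x_i\equiv0\bmod 4\Big\},\qquad \Lambda=\Z V+\Z\cdot2e_i\quad\text{for each }i.
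\end{equation}
The norm element $N=\sum_{g\in V}g$ corresponds to $4e_0$. If $H=\Ker(\chi_i\chi_j)$, then $E_{ij}\cong\Ind_H^V(Z_i|_H)$, with generator $e_i+e_j$. So the six lattices $E_{ij}$ are the modules $\Ind_H^V\Z$ and $\Ind_H^V\Z^-$ for the three subgroups $H$ of order two.

\begin{lem}\label{lem:generators}
Every homomorphism between standard lattices is an integral linear combination of composites of identity maps and maps of the following kinds:
\begin{itemize}
\item[(a)] maps between standard lattices whose source or target is $\Z V$ or some $E_{ij}$;
\item[(b)] the maps $Z_i\to\Lambda$, $e_i\mapsto 2e_i$;
\item[(c)] the projections $E_S\to Z_i$, where $i\in S$ and $|S|\ge3$;
\item[(d)] the inclusions $E_S\to E_{S'}$, where $S\subset S'$ and $|S|=3$.
\end{itemize}
\end{lem}
\begin{proof}
Let $X$ and $X'$ be standard lattices other than $\Z V$, and let $S$ and $S'$ be the sets of coordinates that occur in them. For $i\in S$, the lattice $X$ contains $2e_i$ and projects onto $Z_i$; the same holds for $X'$. Since the $\chi_i$ are distinct, a homomorphism $X\to X'$ is multiplication by a vector $d\in\Z^4$ supported on $S\cap S'$. Whether $dX\subseteq X'$ depends only on $d$ modulo $2$.

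Multiplication by $2e_i$ is the projection $X\to Z_i$ followed by $Z_i\to X'$, $e_i\mapsto2e_i$. The first map factors through some $E_{ij}$ if $X=\Lambda$, and otherwise it is on the list. The second factors through some $E_{ij}$ if $X'=E_{S'}$, and otherwise it is a multiple of a map on the list. So we may assume that $d\neq0$ has all its entries in $\{0,1\}$. If $X'=Z_i$, then $d$ is the projection just considered. We may therefore assume that $X'$ is $\Lambda$ or $E_{S'}$. Then $e_i\notin X'$, which rules out $X=Z_i$.

Let $X=\Lambda$. Then $d=d\cdot(1,1,1,1)$ lies in $X'$. If $X'=\Lambda$, it is the identity. If $X'=E_{S'}$, it is a sum of vectors $e_i+e_j$, and each of these maps factors through $E_{ij}$.

Let $X=E_S$. Then $d(e_i+e_j)\in X'$ for all distinct $i,j\in S$. If $X'=\Lambda$, this forces $d=0$. If $X'=E_{S'}$, it forces $d$ to be constant on $S$. Hence $S\subseteq S'$ and $d$ is the inclusion.
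\end{proof}

\subsection{Resolutions over the 2-adic Integers}

A hat denotes the tensor product with the ring $\Z_2$ of $2$-adic integers. We use the description of $\Z_2V$-lattices by systems of four vector spaces, due to Nazarova \cite{Na} and Butler \cite{Bu}. Only its elementary part is needed, and we include that in the proof.

\begin{prop}\label{prop:resolution}
For every $\Z_2V$-lattice $L$ there is an exact sequence
\[
0\to X_1\to X_0\xrightarrow{\pi}L\to0
\]
such that $X_0$ and $X_1$ are finite direct sums of completed standard lattices, and every map from a completed standard lattice to $L$ factors through $\pi$.
\end{prop}
\begin{proof}
We may assume that $L$ is indecomposable and is not a completed standard lattice.

\emph{Step 1: passage to linear algebra.} Suppose that $Nm\notin2L$ for some $m\in L$. Choose a $\Z_2$-linear map $\lambda\colon L\to\Z_2$ with $\lambda(Nm)=1$. Consider the maps $\Z_2V\to L$, $1\mapsto m$, and $L\to\Z_2V$, $x\mapsto\sum_g\lambda(g^{-1}x)g$. Their composite is multiplication by an element of augmentation one, which is a unit of the local ring $\Z_2V$. This makes $L$ free, contrary to our assumption. So $NL\subseteq2L$, and $L$ is a $\hat\Lambda$-module by \eqref{eq:groupring}.

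The ring $\hat\Lambda$ is local with radical $2\Z_2^4$. For a $\hat\Lambda$-lattice $X$ put $\tilde X=\bigoplus_ie_iX\subset X\otimes\mathbb Q$, so that $2\tilde X\subseteq X\subseteq\tilde X$, and set
\[
U(X)=X/2\tilde X\ \subseteq\ W(X)=\tilde X/2\tilde X=\bigoplus_{i=0}^3W_i(X).
\]
The projections $U(X)\to W_i(X)$ are surjective. A homomorphism $X\to X'$ is the same as a $\Z_2^4$-linear map $\tilde X\to\tilde X'$ whose reduction sends $U(X)$ into $U(X')$. In particular, every family of linear maps $W_i(X)\to W_i(X')$ with that property comes from a homomorphism. By Nakayama's lemma, a homomorphism that is surjective on $U$ is surjective, and an endomorphism that is the identity on $W$ is invertible.

Write $U$, $W$ and $W_i$ for the spaces attached to $L$, and put $U_{ij}=U\cap(W_i\oplus W_j)$.

\emph{Step 2: two vanishing statements.} We claim the following.
\begin{itemize}
\item[(1)] $U\cap W_i=0$ for every $i$.
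\item[(2)] Let $|S|\ge3$, and let $w_i\in W_i$ for $i\in S$ satisfy $w_i+w_j\in U$ for all $i,j\in S$. Then all the $w_i$ vanish.
\end{itemize}
A non-zero $w\in U\cap W_i$ gives a map $\hat Z_i\to L$. A linear form on $W_i$ with value one on $w$ gives a map back, and the composite is invertible. Since $L\not\cong\hat Z_i$, this proves (1).

Suppose that a family as in (2) is not zero. By (1), none of the $w_i$ lies in $U$. If $|S|=3$ and some $w_i$ lies in $U+W_l$, where $l\notin S$, then the family extends to all four indices. So we may assume that the common class of the $w_i$ in
\[
W\Big/\Big(U+\bigoplus_{l\notin S}W_l\Big)
\]
is non-zero. The family defines a map $\hat E_S\to L$. A linear form on this quotient with value one on the $w_i$ defines a map $L\to\hat E_S$. The composite is the identity on $W(\hat E_S)$, so $\hat E_S$ is a summand of $L$. This contradiction proves (2).

Let $i,j,k$ be distinct. A relation $u_{ij}+u_{ik}+u_{jk}=0$, with terms in the corresponding spaces $U_{ij}$, $U_{ik}$ and $U_{jk}$, has components as in (2). Hence
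\begin{equation}\label{eq:direct}
\text{the sum }U_{ij}+U_{ik}+U_{jk}\text{ is direct.}
\end{equation}

\emph{Step 3: the map $\pi$.} Choose a complement $U'$ of $\sum_{i<j}U_{ij}$ in $U$, and put
\[
X_0=\hat\Lambda^{\dim U'}\oplus\bigoplus_{i<j}\hat E_{ij}^{\,\dim U_{ij}}.
\]
The spaces $U(\hat\Lambda)$ and $U(\hat E_{ij})$ are one-dimensional. So we can identify $U(X_0)$ with $U'\oplus\bigoplus U_{ij}$ and choose $\pi\colon X_0\to L$ to induce the summation map. Then $\pi$ is surjective, and so is $\tilde X_0\to\tilde L$.

Let $f\colon X\to L$ have a completed standard lattice as its source. If $X$ is $\Z_2V$ or $\hat\Lambda$, then $f$ factors through $\pi$, because $\pi$ is a surjection of $\hat\Lambda$-modules. If $X$ is $\hat Z_i$, or $\hat E_S$ with $|S|\ge3$, then $f$ is zero on $W(X)$ by (1) and (2). If $X=\hat E_{ij}$, then we can subtract a map factoring through $\pi$ so that $f$ becomes zero on $U(X)$, and hence on $W(X)$. In these cases $f=2f'$ for a $\Z_2^4$-linear map $f'\colon\tilde X\to\tilde L$. As $\tilde X$ is projective over $\Z_2^4$, the map $f'$ lifts to $f''\colon\tilde X\to\tilde X_0$. Then $2f''$ takes values in $X_0$ and gives the required factorization.

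\emph{Step 4: the kernel.} Let $Q=\bigoplus_iQ_i$ be the kernel of the split surjection $\tilde X_0\to\tilde L$, where $Q_i=e_iQ$. Then $X_1=\Ker\pi$ is the preimage in $Q$ of the subspace
\[
U''=\Big\{(u_{ij})\in\bigoplus_{i<j}U_{ij}\ \Big|\ \sum u_{ij}=0\Big\}\ \subseteq\ Q/2Q.
\]
Suppose that the $l$th component of an element of $U''$ vanishes. Then $u_{ij}=0$ whenever $l\in\{i,j\}$, and the other three terms vanish by \eqref{eq:direct}. So $U''$ embeds in each $Q_l/2Q_l$. Take a basis of $U''$, extend its image to a basis of each $Q_l/2Q_l$, and lift these to bases of the $Q_l$. In these bases, $X_1$ is the direct sum of $\dim U''$ copies of $\hat\Lambda$ and of copies of the lattices $2\hat Z_l\cong\hat Z_l$.
\end{proof}

\section{Presentations of Countable Modules}\label{sec:presentations}

In this section we prove the first part of Theorem~B. From now on $G$ is a non-trivial group as in Theorem~A; for the trivial group one takes $T=\Z$ and $\bT=\C$.

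For each prime $p$ dividing $|G|$, fix a Sylow $p$-subgroup $G_p$. If $G_p$ is cyclic, put $T_p=\bigoplus_{C\le G_p}\Z[G_p/C]$. Otherwise $p=2$; we then identify $G_2$ with $V$ and let $T_2$ be the direct sum of the standard lattices. Define
\[
T=\bigoplus_p\Ind_{G_p}^GT_p,\qquad \Gamma=\End_{\Z G}(T).
\]
We write $\add T$ for the class of direct summands of finite sums of copies of $T$. It contains $\Z G$. It also contains $\Z$, which is a summand of $\bigoplus_p\Z[G/G_p]$ because the indices $[G:G_p]$ have no common factor.

\begin{lem}\label{lem:restriction}
For every $p$, the restriction of $T$ to $G_p$ lies in $\add T_p$.
\end{lem}
\begin{proof}
We apply \eqref{eq:mackey}. Terms induced from the trivial subgroup are free, and these include all terms coming from a prime other than $p$. If $G_p$ is cyclic, the remaining terms are permutation modules. Let $G_p=V$. A lattice over a group $H$ of order two is a direct sum of copies of $\Z$, $\Z^-$ and $\Z H$, and these induce to standard lattices. Finally, the automorphisms of $V$ permute the standard lattices.
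\end{proof}

The next step follows Auslander's method of reading the global dimension of an endomorphism ring from lengths of resolutions \cite{Au}.

\begin{prop}\label{prop:gldim}
The ring $\Gamma$ has right global dimension at most three.
\end{prop}
\begin{proof}
Since $\Gamma$ is noetherian, it suffices to bound the projective dimension of finitely generated right modules. Such a module has a second syzygy of the form $\Hom_{\Z G}(T,L)$, where $L$ is the kernel of a map in $\add T$ and hence a lattice. Choose an exact sequence
\[
0\to K\to X\xrightarrow{\pi}L\to0
\]
with $X\in\add T$ such that every map $T\to L$ factors through $\pi$. We must show that $\Hom_{\Z G}(T,K)$ is projective over $\Gamma$. This can be checked after completing at each prime $p$, so it is enough to prove that $K\otimes\Z_p\in\add(T\otimes\Z_p)$.

If $p$ does not divide $|G|$, then $K\otimes\Z_p$ is projective. Otherwise it is a summand of the module induced from its restriction to $G_p$, and it suffices to show that this restriction lies in $\add(T_p\otimes\Z_p)$. By Lemma~\ref{lem:restriction} we have $X|_{G_p}\in\add T_p$. By Frobenius reciprocity, every $G_p$-linear map $T_p\to L$ factors through $\pi$.

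Let $G_p$ be cyclic. For each $C\le G_p$ the map $X^C\to L^C$ is surjective and $H^1(C,X)=0$, so $H^1(C,K)=0$. A lattice over a cyclic group whose first cohomology vanishes on all subgroups is a summand of a permutation lattice; this is a theorem of Endo and Miyata \cite{EM}, see also \cite{Ka2}. So $K|_{G_p}\in\add T_p$.

Let $G_p=V$, and let $0\to X_1\to X_0\to\hat L\to0$ be as in Proposition~\ref{prop:resolution}. The maps $X_0\to\hat L$ and $\hat X\to\hat L$ factor through each other over $V$. Hence their pullback splits in two ways, which gives $\hat K\oplus X_0\cong X_1\oplus\hat X$. So $\hat K|_V\in\add\hat T_2$.
\end{proof}

\begin{thm}\label{thm:presentation}
Every countable $\Z G$-module $M$ fits into an exact sequence $0\to T^{(\N)}\to T^{(\N)}\to M\to0$ in which the map onto $M$ is surjective on $G$-invariants.
\end{thm}
\begin{proof}
A module $L$ that is free over $\Z$ embeds in the free module $\Z G\otimes_\Z L$ by $x\mapsto\sum_gg\otimes g^{-1}x$, and the cokernel is again free over $\Z$. We use this twice.

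Write $M=F/L_0$ with $F$ countable and free, and embed $L_0$ in $P=\Z G\otimes_\Z L_0$. The pushout $L$ of $F\leftarrow L_0\to P$ is an extension of $P/L_0$ by $F$. So $L$ is countable and free over $\Z$, and there is an exact sequence
\[
0\to P\to L\to M\to0.
\]
Since $H^1(G,P)=0$, the map $L^G\to M^G$ is surjective.

Enumerating the countable set $\Hom_{\Z G}(T,L)$ gives a map $\pi\colon T^{(\N)}\to L$ through which every map $T\to L$ factors. As $\Z G$ and $\Z$ belong to $\add T$, the map $\pi$ is surjective and is also surjective on invariants. Put $K=\Ker\pi$.

There is an exact sequence $0\to L\to F^0\to F^1$ with $F^0$ and $F^1$ free over $\Z G$. The $\Gamma$-modules $\Hom_{\Z G}(T,F^i)$ are projective, so $\Hom_{\Z G}(T,L)$ is a second syzygy. By Proposition~\ref{prop:gldim} it has projective dimension at most one. Therefore $\Hom_{\Z G}(T,K)$ is projective. Being countable, it is a summand of $\Gamma^{(\N)}=\Hom_{\Z G}(T,T^{(\N)})$. The functor $\Hom_{\Z G}(T,-)$ is fully faithful, because $T$ is a generator. Hence $K$ is a summand of $T^{(\N)}$.

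The kernel $K'$ of the composite $T^{(\N)}\to M$ is an extension of the free module $P$ by $K$. So $K'\cong K\oplus P$ is also a summand of $T^{(\N)}$, and the Eilenberg swindle gives $K'\oplus T^{(\N)}\cong T^{(\N)}$. Adding the identity of $T^{(\N)}$ to the inclusion $K'\to T^{(\N)}$ yields the desired sequence.
\end{proof}

\section{The Pauli Realization}\label{sec:pauli}

In this section we attach to every standard lattice $X$ an object $\R(X)\in\B^V$ with $K_0(\R(X))=X$ and $K_1(\R(X))=0$. We show that any two of these objects form a full pair, and we deduce the second part of Theorem~B.

\subsection{The Construction}

Let $\sigma_1,\sigma_2,\sigma_3\in M_2$ be the Pauli matrices. They are pairwise anticommuting self-adjoint unitaries with $\sigma_1\sigma_2\sigma_3=\sqrt{-1}$. The group $V$ acts on $M_2$ by $a_i\mapsto\Ad\sigma_i$ and on $C(V)$ by translation. Put
\[
B=C(V)\oplus M_2,\qquad s_i=(\chi_i,\sigma_i)\in B\qquad(i=1,2,3).
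\]
The group acts on the self-adjoint unitary $s_i$ through $\chi_i$. So $D_i=\C1+\C s_i$ is an invariant unital subalgebra of $B$, isomorphic to $C(V/H_i)$. Using the unital inclusions $\C\subset D_i\subset B$, define
\begin{align*}
\R(\Z V)&=C(V), & \R(Z_0)&=M_2,\\
\R(\Lambda)&=\Cone(\C\to B), & \R(Z_i)&=\Cone(\C\to D_i)\quad(i=1,2,3).
\end{align*}
Let $u\colon C(V)\to\R(\Lambda)$ and $u_0\colon M_2\to\R(\Lambda)$ be the components of the canonical morphism $B\to\R(\Lambda)$. For $i\ne0$, let $u_i\colon\R(Z_i)\to\R(\Lambda)$ be induced by $D_i\subset B$.

We compute the $K$-theory. The group $K_0(B)$ is $\Z V\oplus\Z$, and $[1_B]=(N,2)$. By \eqref{eq:groupring}, the map
\[
\Z V\oplus\Z\to\Lambda,\qquad(x,n)\mapsto x-2ne_0,
\]
is surjective, and its kernel is generated by $(N,2)$. It identifies $K_0(\R(\Lambda))$ with $\Lambda$, and $u$ induces the inclusion of $\Z V$. Identify $K_0(M_2)$ with $Z_0$ by sending the class of a minimal projection to $-e_0$. For $i\ne0$, identify $K_0(\R(Z_i))=K_0(D_i)/\Z[1]$ with $Z_i$ by sending the class of $q_i=(1+s_i)/2$ to $e_i$. In $K_0(B)$ we have $[q_i]=(1+a_i,1)$, and $1+a_i=2e_0+2e_i$ in $\Z^4$. Hence
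\begin{equation}\label{eq:ui}
u_i\text{ induces the map }Z_i\to\Lambda,\ e_i\mapsto2e_i\qquad(0\le i\le3).
\end{equation}
The $K_1$-groups of all these objects vanish.

For $|S|\ge3$, choose $\R(E_S)$ to fit into an exact triangle
\begin{equation}\label{eq:triangle}
\R(E_S)\to C(V)\oplus\bigoplus_{i\in S}\R(Z_i)\xrightarrow{\ \varphi_S\ }\R(\Lambda)\to\R(E_S)[1],
\end{equation}
where $\varphi_S=(u,(u_i)_{i\in S})$. On $K_0$, the morphism $\varphi_S$ is $(x,y)\mapsto x+2y$. By \eqref{eq:groupring} this map is surjective, and $(x,y)\mapsto y$ identifies its kernel with $E_S$. So $K_0(\R(E_S))=E_S$ and $K_1(\R(E_S))=0$.

Finally, let $\R(E_{ij})$ be $\Ind_H^V\C$ or $\Ind_H^V\Sigma_H$, according as $E_{ij}$ is $\Ind_H^V\Z$ or $\Ind_H^V\Z^-$.

\begin{rem}\label{rem:cyclic}
The cyclic permutation of the indices $1,2,3$ defines an automorphism $\theta$ of $V$. It also defines an automorphism of $C(V)$, permuting the $\chi_i$, and an automorphism of $M_2$, permuting the $\sigma_i$. These are compatible with $\theta$, and they permute the subalgebras $D_i$ of $B$. Since cones of $*$-homomorphisms are natural, twisting by $\theta$ carries $\varphi_S$ to a morphism isomorphic to $\varphi_{S'}$, where $S'$ is the permuted set. So twisting by $\theta$ permutes the objects $\R(X)$ up to isomorphism in $\KK^V$, and it fixes $M_2$ up to isomorphism.
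\end{rem}

\subsection{Lifting Homomorphisms}

We first examine the subgroups of order two.

\begin{lem}\label{lem:ordertwo}
Let $H=H_h$ have order two. The restriction of $\R(X)$ to $H$ is split for every standard lattice $X$.
\end{lem}
\begin{proof}
We work in $\KK^H$. Write $C(V)=B_1\oplus B_2$ according to the two cosets of $H$; both summands are isomorphic to $C(H)$. Write $q_h=(q',q'')$ with $q'\in C(V)$ and $q''\in M_2$. An invariant projection $q$ defines a morphism $[q]$ with source $\C$. The projection $q''$ is invariant and has rank one, so $[q'']\colon\C\to M_2$ is an equivalence. The action on $D_h\cong\C^2$ is trivial, so $\R(Z_h)\cong\C$. For $j\notin\{0,h\}$ we have $D_j\cong C(H)$, so $\R(Z_j)\cong\Sigma_H$. The objects $\R(E_{ij})$ are split by \eqref{eq:mackey}.

Fix $j\notin\{0,h\}$. The composite $D_j\to B\to B_1$ is an isomorphism of algebras. Hence the three inclusions give an equivalence $D_j\oplus B_2\oplus M_2\to B$, as its matrix is triangular with invertible diagonal. It is the middle term of a morphism of exact triangles
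\[
\begin{array}{ccccccc}
\C&\to&D_j\oplus B_2\oplus M_2&\to&\R(Z_j)\oplus B_2\oplus M_2&\to&\C[1]\\
\|&&\downarrow&&\phantom{\scriptstyle\psi_j}\downarrow{\scriptstyle\psi_j}&&\|\\
\C&\to&B&\to&\R(\Lambda)&\to&\C[1],
\end{array}
\]
where the first map in the top row lands in $D_j$ and $\psi_j=(u_j,u|_{B_2},u_0)$. So $\psi_j$ is an equivalence, and $\R(\Lambda)$ is split.

Now let $|S|\ge3$ and choose $j\in S\setminus\{0,h\}$. We claim that $u_0$ factors through $\varphi_S$. This is clear if $0\in S$. Otherwise $h\in S$, and
\[
u_0\circ[q'']=u_h\circ c\circ[q_h]-u\circ[q'],
\]
where $c\colon D_h\to\R(Z_h)$ is the canonical morphism. The claim follows because $[q'']$ is invertible. Thus the equivalence $\psi_j$ factors through $\varphi_S$, so $\varphi_S$ is a split epimorphism in $\KK^H$. By \eqref{eq:triangle}, the object $\R(E_S)$ is a summand of $C(V)\oplus\bigoplus_{i\in S}\R(Z_i)$, and so it is split.
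\end{proof}

\begin{prop}\label{prop:full}
For all standard lattices $X$ and $X'$, the pair $(\R(X),\R(X'))$ is full.
\end{prop}
\begin{proof}
It suffices to lift the maps listed in Lemma~\ref{lem:generators}. The object $\R(\Z V)$ is induced from the trivial group, and each $\R(E_{ij})$ is induced from a split object. So maps of kind (a) lift by Lemmas~\ref{lem:full}, \ref{lem:split} and~\ref{lem:ordertwo}. Maps of kind (b) lift by \eqref{eq:ui}. Maps of kind (c) are induced by the components of the first morphism in \eqref{eq:triangle}. For $S\subset S'$, the inclusion of the middle terms and the identity of $\R(\Lambda)$ extend to a morphism between the triangles \eqref{eq:triangle}. Since $K_0(\R(E_{S'}))$ injects into $K_0$ of the middle term, the resulting morphism $\R(E_S)\to\R(E_{S'})$ induces the inclusion. This settles kind (d).
\end{proof}

So far the trivial module is realized by $M_2$. To control invariant classes we want it to be realized by $\C$.

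\begin{cor}\label{cor:klein}
Let $\bT_V=\bigoplus_X\R(X)\otimes M_2$, where $X$ runs over the standard lattices and $V$ acts diagonally. Then $K_0(\bT_V)=\bigoplus_XX$ and $K_1(\bT_V)=0$, and the following hold.
\begin{itemize}
\item[(i)] The pairs $(\bT_V,\bT_V)$ and $(\C,\bT_V)$ are full.
\item[(ii)] The restriction of $\bT_V$ to each subgroup of order two is split.
\item[(iii)] The twist of $\bT_V$ by $\theta$ is isomorphic to $\bT_V$ in $\KK^V$.
\end{itemize}
\end{cor}
\begin{proof}
The functor $-\otimes M_2$ does not change $K$-theory as a module, since $V$ acts on $M_2$ by inner automorphisms. It therefore preserves full pairs, and $(\bT_V,\bT_V)$ is full by Proposition~\ref{prop:full}. We have $\overline{\sigma_i}=\pm\sigma_i$, so the action on $M_2\otimes M_2$ is implemented by the linear representation $a_i\mapsto\sigma_i\otimes\overline{\sigma_i}$. Hence the summand $\R(Z_0)\otimes M_2$ of $\bT_V$ is equivariantly Morita equivalent to $\C$. This proves (i). Statement (ii) follows from Lemma~\ref{lem:ordertwo}, because $M_2\cong\C$ in $\KK^H$ when $|H|=2$. Statement (iii) follows from Remark~\ref{rem:cyclic}.
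\end{proof}

\subsection{Induction to the Whole Group}

Put $\bT_p=\bigoplus_{C\le G_p}C(G_p/C)$ if $G_p$ is cyclic, and $\bT_2=\bT_V$ if $G_2=V$. The algebra
\[
\bT=\bigoplus_p\Ind_{G_p}^G\bT_p
\]
belongs to $\B^G$ and satisfies $K_0(\bT)=T$ and $K_1(\bT)=0$.

\begin{thm}\label{thm:realization}
The pairs $(\bT,\bT)$ and $(\C,\bT)$ are full.
\end{thm}
\begin{proof}
Each pair $(\C,\bT_p)$ is full, by Lemma~\ref{lem:full}(iv) or Corollary~\ref{cor:klein}(i). So $(\C,\bT)$ is full by Lemma~\ref{lem:full}(iii).

For $(\bT,\bT)$ we use Lemma~\ref{lem:full} and \eqref{eq:mackey}. It suffices to show that the restriction of $(\bT_p,{}^g\bT_q)$ to $I=G_p\cap gG_qg^{-1}$ is full, for all primes $p,q$ dividing $|G|$ and all $g\in G$. If $I$ is trivial, this is Lemma~\ref{lem:full}(i). Otherwise $p=q$. If $G_p$ is cyclic, we apply Lemma~\ref{lem:full}(iv). Let $G_p=V$. If $|I|=2$, both restrictions are split by Corollary~\ref{cor:klein}(ii), and we apply Lemma~\ref{lem:split}.

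It remains to consider $I=V$, so that $g$ normalizes $V$. The group $N_G(V)/C_G(V)$ embeds in $\Aut(V)\cong S_3$. It has odd order, since $C_G(V)$ contains the Sylow subgroup $V$. Hence $g$ acts on $V$ as a power of $\theta$. By Corollary~\ref{cor:klein}(iii) we have ${}^g\bT_V\cong\bT_V$, and the pair is full by Corollary~\ref{cor:klein}(i).
\end{proof}

\section{Lifting Actions, and Examples}\label{sec:lifting}

In this section we deduce Theorem~A from Theorem~B and describe some of the groups that it covers. We begin in the Kasparov category.

\begin{prop}\label{prop:module}
For every countable $\Z G$-module $M$ there is $X\in\B^G$ such that $K_0(X)\cong M$, $K_1(X)=0$ and the pair $(\C,X)$ is full.
\end{prop}
\begin{proof}
Write $M$ as the cokernel of an injective map $d\colon T^{(\N)}\to T^{(\N)}$, as in Theorem~\ref{thm:presentation}. Let $\bT^{(\N)}$ be the $c_0$-sum of countably many copies of $\bT$. The map $d$ sends each copy of $T$ into a finite sum of copies of $T$. By Theorem~\ref{thm:realization}, its restriction to each copy lifts to a morphism $\bT\to\bT^{(\N)}$. Since $\bT^{(\N)}$ is a coproduct in $\KK^G$, these morphisms assemble to a lift $\delta$ of $d$. Complete it to an exact triangle
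\[
\bT^{(\N)}\xrightarrow{\ \delta\ }\bT^{(\N)}\to X\to\bT^{(\N)}[1].
\]
The six-term sequence gives $K_0(X)\cong M$ and $K_1(X)=0$. An element of $M^G$ comes from an invariant element of a finite sum of copies of $T$. That element lifts to $\KK^G(\C,\bT^{(\N)})$ by Theorem~\ref{thm:realization}, and composing with $\bT^{(\N)}\to X$ shows that $(\C,X)$ is full.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The given homomorphism makes $M_i=K_i(A)$ a countable $\Z G$-module for $i=0,1$. Let $X_i$ be an object given by Proposition~\ref{prop:module} for $M_i$. The object $X_0\oplus X_1[1]$ lies in $\B^G$, so it is equivalent to an action on a type~I algebra. By Theorem~\ref{thm:meyer} it is equivalent to a stable Kirchberg algebra $D$ with a pointwise outer action. Then $D$ satisfies the UCT, there are $G$-isomorphisms $K_i(D)\cong M_i$, and $\KK^G(\C,D)\to M_0^G$ is surjective.

The crossed product of a purely infinite simple algebra by a pointwise outer action of a finite group is purely infinite and simple \cite{Ki,Je}. The fixed point algebra $D^G$ is a corner of $D\rtimes G$, so it is purely infinite and simple as well, and the corner is full. The Green--Julg theorem now gives
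\[
K_0(D^G)\cong K_0(D\rtimes G)\cong\KK^G(\C,D),
\]
and under this isomorphism the forgetful map to $K_0(D)$ is induced by $D^G\subset D$. In a purely infinite simple algebra, every element of $K_0$ is the class of a non-zero projection of the algebra \cite{Cu}. So every element of $M_0^G$ is the class of a non-zero invariant projection of $D$.

If $A$ is not unital, then it is stable \cite[Proposition~4.1.3]{Ro}, and we put $D'=D$. If $A$ is unital, then $[1_A]\in M_0^G$. In this case we choose a non-zero invariant projection $e\in D$ with class $[1_A]$ and put $D'=eDe$. This full corner is a unital Kirchberg algebra satisfying the UCT, and the action on it is pointwise outer. The inclusion $D'\subset D$ induces $G$-isomorphisms on $K$-theory. Moreover, $(D')^G=eD^Ge$ is a full corner of $D^G$. So every element of $M_0^G$ is still the class of an invariant projection of $D'$.

In both cases the Kirchberg--Phillips theorem \cite{Ph}, \cite[Theorem~8.4.1]{Ro} provides an isomorphism $D'\to A$ that induces the given isomorphisms $K_i(D')\cong M_i=K_i(A)$. We transport the action along it.
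\end{proof}

A group of order four is cyclic or a Klein four-group, so we obtain a purely numerical criterion.

\begin{cor}
Problem~A has a positive answer whenever $|G|$ is divisible neither by $8$ nor by the square of an odd prime. In particular, it has a positive answer for all groups of order less than eight.
\end{cor}

\begin{exam}\label{ex:groups}
The following groups have Klein four Sylow $2$-subgroups and cyclic Sylow subgroups at the odd primes. They are covered by Theorem~A but not by \cite{Ka1}.
\begin{itemize}
\item[(i)] The abelian groups $\Z/2\times\Z/2m$ and the dihedral groups of order $4m$, for odd $m$.
\item[(ii)] The alternating groups $A_4$ and $A_5$.
\item[(iii)] The simple groups $\mathrm{PSL}_2(q)$, for primes $q>3$ with $q\equiv\pm3\bmod8$.
\end{itemize}
\end{exam}

\begin{rem}
Theorem~A gives a sufficient condition on $G$, and we do not claim that it is necessary. The proof of Proposition~\ref{prop:resolution} is specific to the Klein four-group. Our argument does not decide Problem~A for $\Z/3\times\Z/3$, for $\Z/4\times\Z/2$ or for the dihedral group of order eight.
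\end{rem}

\end{document}
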